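\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Optimal lower bound for mean estimation in any pseudo-norm\\
via an exchange of signal and noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately the mean of $N$ i.i.d.\ Gaussian vectors with
covariance $\Sigma$ can be estimated in a pseudo-norm
$\norm{x}_S=\sup_{v\in S}\inr{v,x}$, where $S=-S\subset\bR^d$. Depersin and
Lecu\'e proved that, at confidence $1-\delta$, no estimator improves by more
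than an absolute constant on
\[
\max\left(\frac{\ell^*(\Sigma^{1/2}S)}{\sqrt N},\
\sup_{v\in S}\|\Sigma^{1/2}v\|_2\sqrt{\frac{\log(1/\delta)}{N}}\right),
\]
where $\ell^*$ denotes the Gaussian mean width. We give a short elementary
proof, with better constants. If the mean is drawn with the same law as the
average of the noise, the two can be exchanged without changing the data, so a
good estimator has to be close to both. Both terms of the rate follow from this
observation. The tools are the triangle inequality, the independence of
uncorrelated jointly Gaussian vectors and one Gaussian integral on the line.
Anderson's lemma, Gaussian concentration and the Gaussian shift theorem are not
needed.
\end{abstract}

\section{Introduction}\label{sec:intro}
This note is about estimating a vector $\mu^*\in\bR^d$ from i.i.d.\
observations $X_1,\ldots,X_N$ with law $\cN(\mu^*,\Sigma)$, when the error is
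measured by $\norm{x}_S=\sup_{v\in S}\inr{v,x}$ for a nonempty symmetric set
$S\subset\bR^d$. This Gaussian problem is the benchmark against which robust
mean estimators are compared. We write $\bP_{\mu^*}^N$ for the law of the
sample and, with $G\sim\cN(0,I_d)$,
\[
\ell^*(\Sigma^{1/2}S)=\bE\|\Sigma^{1/2}G\|_S
\qquad\text{and}\qquad
\sigma_S=\sup_{v\in S}\|\Sigma^{1/2}v\|_2 .
\]

Lugosi and Mendelson \cite{LM} gave a lower bound for this problem in terms of
metric entropy. The main result of Depersin and Lecu\'e \cite{DL} replaces the
entropy by the Gaussian mean width, and thereby identifies the optimal
rate.\footnote{Numbering refers to the arXiv version of \cite{DL} of February
2021. The second term of Theorem~3 is printed there with
$\sqrt{\log(1/\delta)/\sqrt N}$. This is a misprint: the abstract and the proof
in \cite{DL} have $\sqrt{\log(1/\delta)/N}$, and the printed form would
contradict \eqref{eq:upper} below for large $N$.}

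\begin{Theorem}[Theorem~3 in \cite{DL}]\label{theo:DL}
Assume that the symmetric set $S$ spans $\bR^d$. Let $\hat\mu$ be an estimator
and $r^*=r^*(\delta)$ a radius for which
$\bP^N_{\mu^*}[\norm{\hat\mu-\mu^*}_S\le r^*]\ge1-\delta$ whenever
$\mu^*\in\bR^d$ and $0<\delta\le1/4$. Then
\[
r^*\ge\max\left(\frac1{24}\sqrt{\frac{\log2}{\log(5/4)}}\,
\frac{\ell^*(\Sigma^{1/2}S)}{\sqrt N},\
\frac{\sigma_S}{12}\sqrt{\frac{\log(1/\delta)}{N}}\right).
\]
\end{Theorem}

The two terms have separate proofs in \cite{DL}. The second one, the
\emph{deviation term}, comes from the Gaussian shift theorem, a bound on Mills'
ratio and a duality lemma. For the first one, the \emph{complexity term}, the
mean is given the prior $\cN(0,s\Sigma)$. Computing the posterior, applying
Anderson's lemma \cite{Anderson} to it and letting $s\to\infty$ yields
\begin{equation}\label{eq:exact}
\bP\big[\|\Sigma^{1/2}G\|_S>\sqrt N r^*\big]\le\delta .
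\end{equation}
The Borell--TIS inequality, together with a case distinction that calls on the
deviation term, then turns this bound on a quantile into a bound on the mean
width.

El Hanchi, Maddison and Erdogdu \cite[Section~4]{EME} developed the Bayesian
argument into a general method, and showed that the empirical mean is exactly
minimax for the quantile risk. Anderson's lemma is also the textbook route to
the minimax risk of the Gaussian location model \cite[Chapter~28]{PW}, and it
underlies the Gaussian width lower bound in the recent work
\cite[Lemma~3.5]{ACHLZ}. Ma, Verchand and Samworth \cite[Proposition~10]{MVS}
found a different proof for the Euclidean norm. It combines Le Cam's method,
Assouad's lemma, a passage from risks to quantiles and a boosting of the
confidence level, and it uses that the squared norm is a sum over coordinates.

For a general $S$, the shortest proof we can assemble from these works derives
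both terms from \eqref{eq:exact}. It still rests on two substantial results.
One is Anderson's lemma, which is classically deduced from the Brunn--Minkowski
inequality. The other is a concentration inequality for $\|\Sigma^{1/2}G\|_S$.
We remove both, along with the posterior computation, the limit and the case
distinction.

The idea is easiest to see for $N=1$. Let the signal $A$ and the noise $B$ be
independent with the same law $\cN(0,\Sigma)$. The observation $A+B$ is
symmetric in $A$ and $B$, so an estimator which is close to $A$ is just as
often close to $B$. Hence $A-B$ must be small with high probability. This is
the substitute for Anderson's lemma. The substitute for concentration is the
triangle inequality $\norm{A\pm B}_S\le\norm{A}_S+\norm{B}_S$, applied to the
same two vectors. The argument gives Theorem~\ref{theo:DL} in full. It does not
give the exact quantile bound \eqref{eq:exact}, which is more than the theorem
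needs.

Several ingredients have a history. A Gaussian prior proportional to $\Sigma$
is already used in \cite{DL}. The symmetry of two i.i.d.\ summands given their
sum is the classical reason why $\bE[A\,|\,A+B]=(A+B)/2$. Comparing two
indistinguishable parameters through the triangle inequality is the principle
of Le Cam's two-point method \cite[Chapter~2]{Tsybakov}. Exchangeable pairs of
parameters, drawn from a posterior, were recently used for lower bounds under
adversarial corruption by Peng and Neykov \cite{PN}; see also \cite{Hammami}.
Finally, controlling a Gaussian norm through the independence of $A+B$ and
$A-B$ is Fernique's idea \cite{Fernique}, and it is well known that the median
and the mean of such a norm are comparable. Fernique iterates a tail
inequality, whereas a single expectation is enough here. Our contribution is
the proof obtained by matching the prior to the noise, so that one pair $(A,B)$
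serves at every step.

Section~\ref{sec:results} states the lower bound and its Euclidean special
case, and Section~\ref{sec:proofs} proves them. The upper bounds of \cite{DL}
for estimators defined by convex programs are separate results, which we do not
revisit.

\section{Deviation minimax lower bounds in the Gaussian case: the subgaussian
rate w.r.t.\ \texorpdfstring{$\norm{\cdot}_S$}{a pseudo-norm}}
\label{sec:results}
From now on, $\Sigma\succeq0$ is fixed and may be singular, and $S$ is any
nonempty symmetric subset of $\bR^d$. The map
$x\mapsto\norm{x}_S=\sup_{v\in S}|\inr{v,x}|$ takes values in $[0,\infty]$. It
is even, positively homogeneous and subadditive, and it is Borel because it is
lower semicontinuous. An estimator is a measurable map
$\hat\mu:\bR^{Nd}\to\bR^d$, which may depend on $\Sigma$, $S$ and $\delta$.

\begin{Theorem}\label{theo:main}
Fix $\delta\in(0,1/4]$ and $r\in[0,\infty)$. Suppose that some estimator
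$\hat\mu$ satisfies
\begin{equation}\label{eq:hyp}
\bP^N_{\mu^*}\big[\norm{\hat\mu-\mu^*}_S\le r\big]\ge1-\delta
\qquad\text{for every }\mu^*\in\bR^d .
\end{equation}
Then
\[
r\ge\max\left(\frac{\ell^*(\Sigma^{1/2}S)}{9\sqrt N},\
\sigma_S\sqrt{\frac{\log(1/\delta)}{8N}}\right).
\]
\end{Theorem}

Theorem~\ref{theo:main} contains Theorem~\ref{theo:DL}. Its hypothesis is
needed at one confidence level only, and $S$ does not have to span $\bR^d$. Its
constants $1/9$ and $1/\sqrt8$ are larger than $1/12$, while those of
Theorem~\ref{theo:DL} are at most $1/12$ because $(5/4)^4>2$.

To see that the bound has the right order, recall the matching upper bound,
which plays no part in our proofs. When $\sigma_S<\infty$, the Borell--TIS
inequality \cite[Theorem~7.1]{Ledoux} shows that the empirical mean $\bar X_N$
satisfies
\begin{equation}\label{eq:upper}
\norm{\bar X_N-\mu^*}_S\le\frac{\ell^*(\Sigma^{1/2}S)}{\sqrt N}
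+\sigma_S\sqrt{\frac{2\log(1/\delta)}{N}}
\end{equation}
with probability at least $1-\delta$. By Theorem~\ref{theo:main}, the
right-hand side is at most $13r$ for every $r$ as in \eqref{eq:hyp}.

Taking for $S$ the Euclidean unit ball $B_2^d$, we recover Theorem~4 of
\cite{DL}, again with larger constants.

\begin{Theorem}\label{theo:euclid}
If $\delta\in(0,1/4]$ and \eqref{eq:hyp} holds for the Euclidean norm, then
\[
r\ge\max\left(\frac1{12}\sqrt{\frac{\Tr(\Sigma)}{N}},\
\sqrt{\frac{\norm{\Sigma}_{op}\log(1/\delta)}{8N}}\right).
\]
\end{Theorem}

\section{Proofs}\label{sec:proofs}

\paragraph{Proof of Theorem~\ref{theo:main}.}
\emph{Exchanging signal and noise.} Let $Z_1,\ldots,Z_N$ be i.i.d.\
$\cN(0,\Sigma)$ and let $B=N^{-1}\sum_iZ_i$. Let $A$ be independent of the
$Z_i$'s, with the same law $\cN(0,\Sigma/N)$ as $B$. Define the sample
$X=(X_1,\ldots,X_N)$ by
\[
X_i=A+Z_i=(A+B)+(Z_i-B).
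\]
The vectors $A$, $B$ and $(Z_i-B)_{i\le N}$ are jointly Gaussian. They are
uncorrelated, since $\bE(Z_i-B)B^\top=\Sigma/N-\Sigma/N=0$, and hence
independent. Exchanging $A$ and $B$ in this triple therefore preserves its law,
and it leaves $X$ unchanged. Thus $(X,B)$ has the same law as $(X,A)$.
Conditionally on $A$, the sample $X$ has law $\bP_A^N$, so \eqref{eq:hyp} gives
\[
\bP\big[\norm{\hat\mu(X)-B}_S>r\big]=\bP\big[\norm{\hat\mu(X)-A}_S>r\big]
\le\delta .
\]
By the triangle inequality and a union bound,
\begin{equation}\label{eq:key}
\bP\big[\norm{A-B}_S>2r\big]\le2\delta .
\end{equation}

\emph{The deviation term.} Let $v\in S$ with $\Sigma^{1/2}v\neq0$, and put
$t=\sqrt{2N}\,r/\|\Sigma^{1/2}v\|_2$. The variable $\inr{v,A-B}$ is centered
Gaussian with variance $2\|\Sigma^{1/2}v\|_2^2/N$, and its absolute value is at
most $\norm{A-B}_S$. From \eqref{eq:key} and $(x+t)^2/2\le x^2+t^2$ we get
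\[
2\delta\ge\bP\big[|\inr{v,A-B}|>2r\big]
=\sqrt{\frac2\pi}\int_0^\infty e^{-(x+t)^2/2}\,dx\ge\frac{e^{-t^2}}{\sqrt2}.
\]
Hence $e^{-t^2}\le(4\delta)^{3/4}\delta^{1/4}\le\delta^{1/4}$, that is,
$r\ge\|\Sigma^{1/2}v\|_2\sqrt{\log(1/\delta)/(8N)}$. This also holds when
$\Sigma^{1/2}v=0$, and the supremum over $v\in S$ gives the deviation term.

\smallskip
\emph{The complexity term.} Put
$w=\bE\norm{A}_S=\ell^*(\Sigma^{1/2}S)/\sqrt N$. The previous step shows that
$\sigma_S$ is finite, hence so is $w\le\sigma_S\,\bE\norm{G}_2/\sqrt N$. By
\eqref{eq:key}, the event $\Omega=\{\norm{A-B}_S\le2r\}$ has probability at
least $1/2$. Almost surely,
\begin{equation}\label{eq:triangle}
\norm{A-B}_S+\big(\norm{A+B}_S-2r\big)\mathbf 1_\Omega
\le\norm{A}_S+\norm{B}_S ,
\end{equation}
because the left-hand side is at most $\norm{A+B}_S$ on $\Omega$ and equals
$\norm{A-B}_S$ outside $\Omega$. The vectors $A+B$ and $A-B$ are jointly
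Gaussian and uncorrelated, hence independent, and each has the law of
$\sqrt2A$. Taking expectations in \eqref{eq:triangle} gives
\[
\sqrt2\,w+(\sqrt2\,w-2r)\,\bP[\Omega]\le2w .
\]
Therefore $\sqrt2\,w-2r\le(2-\sqrt2)w/\bP[\Omega]\le(4-2\sqrt2)w$, and so
$r\ge w/(4+3\sqrt2)\ge w/9$.\hfill$\blacksquare$

\paragraph{Proof of Theorem~\ref{theo:euclid}.}
For $S=B_2^d$ we have $\sigma_S^2=\norm{\Sigma}_{op}$. Let
$\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $\Sigma$, and let
$g_1,\ldots,g_d$ be the coordinates of $G$ in a corresponding orthonormal
eigenbasis. By the Cauchy--Schwarz inequality,
$\sum_j\lambda_j|g_j|\le\sqrt{\Tr(\Sigma)}\,\|\Sigma^{1/2}G\|_2$. Since
$\bE|g_j|=\sqrt{2/\pi}\ge3/4$, taking expectations yields
$\ell^*(\Sigma^{1/2}B_2^d)\ge\frac34\sqrt{\Tr(\Sigma)}$. The claim now follows
from Theorem~\ref{theo:main}.\hfill$\blacksquare$

\end{document}
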